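\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A Short Proof of the Enumeration of Finite Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a prime $p$. Blackburn and McLean proved that there are $p^{\frac{4}{27}n^3+O(n^{5/2})}$ rings of order $p^n$ up to isomorphism, of which $p^{\frac{2}{27}n^3+O(n^{5/2})}$ are commutative. We give a short proof of both estimates. It rests on one greedy choice of $O(\sqrt{n})$ elements, and the only optimisation it needs is to maximise $(n-t)^2t$. An appendix, which the main proof does not use, reduces both error terms to $O(n^2)$.
\end{abstract}

\section{Introduction}

Let $f(N)$ denote the number of rings with $N$ elements, counted up to isomorphism. (Rings are associative, but need not have an identity.) How large is $f(N)$? The additive Sylow subgroups of a finite ring are ideals, and the ring is their direct sum. So $f$ is multiplicative, and it is enough to estimate $f(p^n)$ for a prime $p$ and large $n$.

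The corresponding problem for groups was treated by Higman~\cite{Higman} and Sims~\cite{Sims}. Adapting their methods, Kruse and Price~\cite{KP} stated that $\log_p f(p^n)=\frac{4}{27}n^3+O(n^{8/3})$, and Poonen~\cite{Poonen} stated the commutative analogue, with $\frac{2}{27}$ in place of $\frac{4}{27}$. Both arguments pass through a reduction to $\F_p$-algebras which, as Knopfmacher had noticed in 1973, is invalid. Blackburn and McLean~\cite{BM} gave counterexamples to the reduction, and proved both estimates with the better error term $O(n^{5/2})$. Their upper bound has three stages:
\begin{enumerate}
\item Count the $\F_p$-algebras of cube zero with a given Sims dimension. Two bounds are needed, one from~\cite{KP} and one based on an idea of Newman and Seeley (see~\cite[Chapter~5]{BNV}).
\item Build a nilpotent ring $R$ from the powers of $R/pR$, and maximise the resulting cubic expressions in several parameters over two regions. Commutative rings need a further refinement of this stage.
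\item Recover a general ring from its Jacobson radical, using a coefficient subring, the Wedderburn--Malcev theorem, and a count of modules for matrix rings over Galois rings.
\end{enumerate}

The purpose of this paper is to prove the same theorems more simply. In Section~\ref{sec:nilpotent} we replace the first two stages by a direct count. We keep Sims' idea that a few elements should control much of the multiplication, but we do not ask these elements to generate $R^2$. We ask only that they form a set $X$ for which the subgroups $XR$ and $RX$ cannot be made much larger by adding one more element to $X$. The Sims dimension, the quotient $R/pR$ and the division into cases are then not needed.

In Section~\ref{sec:general} we pass to the radical, as do~\cite{KP} and~\cite{BM}. Any subring with few generators that supplements the radical will serve, so we need no information about its structure. We obtain (Theorem~\ref{thm:general})
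\[
\log_p f(p^n)=\tfrac{4}{27}n^3+O(n^{5/2}).
\]
In Section~\ref{sec:commutative} we halve one term of the count, and so obtain the exponent $\frac{2}{27}n^3+O(n^{5/2})$ for commutative rings (Theorem~\ref{thm:commutative}). Apart from elementary facts about finite abelian groups and finite fields, the only result we quote is the Wedderburn--Artin description of a finite ring modulo its nilpotent radical.

Li and Qiao~\cite{LQ} and Su and Xia~\cite{SX} have recently obtained much finer estimates for $p$-groups. Li and Qiao also announce~\cite[Theorem~1.6]{LQ} that the exponents for rings and for commutative rings are $\frac{4}{27}n^3-\frac13n^2+O_p(n)$ and $\frac{2}{27}n^3-\frac29n^2+O_p(n)$, with proofs deferred to a paper in preparation. In the appendix we show that a variant of our count gives the error term $O(n^2)$. For fixed $p$ this is weaker than their announcement, and we make no use of their work.

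\section{Finite nilpotent rings}
\label{sec:nilpotent}

The idea is as follows. In a nilpotent ring $R$ of order $p^n$, suppose we know how the elements of a set $X$ multiply on either side. It then remains only to multiply generators of $R/XR$ by generators of $R/RX$. If $XR$ and $RX$ have order $p^t$, there are at most $(n-t)^2$ such products. For a well-chosen $X$, each lies in a subgroup that is little larger than $XR$ and is cheap to specify. So there are about $p^{(n-t)^2t}$ possibilities, and the inequality of the arithmetic and geometric means gives
\begin{equation}
\label{eq:amgm}
(n-t)^2t\leq\tfrac{4}{27}n^3\qquad\text{for }0\leq t\leq n.
\end{equation}

For subsets $X$ and $Y$ of a ring, $\langle X\rangle$ is the additive subgroup generated by $X$, and $XY=\langle xy:x\in X,\ y\in Y\rangle$. We write $\lambda_x$ and $\rho_x$ for the additive endomorphisms $a\mapsto xa$ and $a\mapsto ax$. A \emph{multiplication} on an abelian group is a product that makes the group into a ring. All our implied constants are absolute.

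We often use the fact that a finite abelian $p$-group is generated by any subgroup of index at most $p^d$ together with at most $d$ further elements. In particular, an abelian group of order $p^n$ has at most $p^{n^2}$ subgroups and at most $p^{n^2}$ endomorphisms. Up to isomorphism there are at most $2^n$ such groups, one for each partition of $n$.

\begin{Lem}
\label{lem:greedy}
Every ring $R$ of order $p^n$ has a subset $X$ with $|X|\leq 2\sqrt{n}$ such that, for all $u\in R$,
\[
|XR+uR:XR|\leq p^{\sqrt{n}}\qquad\text{and}\qquad|RX+Ru:RX|\leq p^{\sqrt{n}}.
\]
\end{Lem}
\begin{proof}
We may assume that $n\geq1$. Choose $X\subseteq R$ to maximise
\[
w(X)=|XR|\,|RX|\,p^{-|X|\sqrt{n}}.
\]
Then $1=w(\emptyset)\leq w(X)\leq p^{2n-|X|\sqrt{n}}$, so $|X|\leq2\sqrt{n}$. Since $w(X\cup\{u\})\leq w(X)$, the product of the two indices in the lemma is at most $p^{\sqrt{n}}$.
\end{proof}

\begin{Lem}
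\label{lem:determined}
Let $X$, $U$ and $V$ be subsets of a nilpotent ring $R$.
\begin{enumerate}
\item[\textup{(i)}] If $R=\langle U\rangle+XR$, then $R$ is additively generated by the elements $\lambda(u)$, where $u\in U$ and $\lambda$ is a (possibly empty) composite of maps $\lambda_x$ with $x\in X$. If $R=\langle V\rangle+RX$, the same holds for $V$ and the maps $\rho_x$.
\item[\textup{(ii)}] If both equalities hold, then the multiplication is determined by the additive group, the sets $U$ and $V$, the maps $\lambda_x$ and $\rho_x$ for $x\in X$, and the products $uv$ for $u\in U$ and $v\in V$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $M$ be the subgroup generated by the elements $\lambda(u)$. Then $XM\subseteq M$ and $R=M+XR$, so by induction $R=M+X^iR$ for all $i\geq1$. As $R$ is nilpotent, $R=M$. The other half of~(i) follows by symmetry.

By~(i), the data in~(ii) determine two additive generating sets for $R$, consisting of the elements $\lambda(u)$ and of the elements $\rho(v)$. By associativity, $\lambda(u)\rho(v)=\lambda(\rho(uv))$. So the products of these generators are determined, and distributivity gives all other products.
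\end{proof}

\begin{Thm}
\label{thm:nilpotent}
An abelian group $G$ of order $p^n$ has at most $p^{\frac{4}{27}n^3+O(n^{5/2})}$ nilpotent multiplications.
\end{Thm}
\begin{proof}
Let $R$ be a nilpotent ring with additive group $G$, and choose $X$ as in Lemma~\ref{lem:greedy}. Passing to the opposite ring interchanges $XR$ and $RX$. So, at the cost of a factor of $2$, we need only count the multiplications for which $X$ can be chosen with $|XR|\leq|RX|$.

Write $|XR|=p^t$ and $r=n-t$. Both $XR$ and $RX$ have index at most $p^r$, so there are elements $u_i$ and $v_j$, not necessarily distinct, with
\[
R=\langle u_1,\ldots,u_r\rangle+XR=\langle v_1,\ldots,v_r\rangle+RX.
\]
Put $H_i=XR+u_iR$. We record the following data in order, counting the possibilities for each item once the earlier ones are fixed.
\begin{enumerate}
\item[(a)] \emph{The integers $t$ and $|X|$, the subgroup $XR$, and the elements $u_i$ and $v_j$.} There are $p^{O(n^2)}$ possibilities.
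\item[(b)] \emph{The maps $\lambda_x$ and $\rho_x$ for $x\in X$.} This is a list of at most $4\sqrt{n}$ endomorphisms of $G$, so there are at most $p^{4n^{5/2}}$ possibilities.
\item[(c)] \emph{The subgroups $H_1,\ldots,H_r$.} By Lemma~\ref{lem:greedy}, each is generated by $XR$ and at most $\sqrt{n}$ further elements. So there are at most $p^{rn\sqrt{n}}\leq p^{n^{5/2}}$ possibilities.
\item[(d)] \emph{The $r^2$ products $u_iv_j$.} We have $u_iv_j\in H_i$ and $|H_i|\leq p^{t+\sqrt{n}}$, so there are at most $p^{r^2(t+\sqrt{n})}\leq p^{r^2t+n^{5/2}}$ possibilities.
\end{enumerate}
These data determine the multiplication, by Lemma~\ref{lem:determined}(ii). By~\eqref{eq:amgm} we have $r^2t\leq\frac{4}{27}n^3$, so there are at most $p^{\frac{4}{27}n^3+6n^{5/2}+O(n^2)}$ possible records.
\end{proof}

The matching lower bound is due to Kruse and Price~\cite{KP}, following Higman~\cite{Higman}; for the commutative case see Poonen~\cite{Poonen}. We include a proof for completeness.

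\begin{Lem}
\label{lem:lower}
There are at least $p^{\frac{4}{27}n^3-O(n^2)}$ pairwise non-isomorphic nilpotent rings of order $p^n$ and characteristic $p$, and at least $p^{\frac{2}{27}n^3-O(n^2)}$ that are also commutative.
\end{Lem}
\begin{proof}
Let $G=A\oplus B$, where $A$ and $B$ are vector spaces over $\F_p$ of dimensions $r=\lfloor2n/3\rfloor$ and $t=n-r$. For each bilinear map $\beta\colon A\times A\to B$, define $(a+b)(a'+b')=\beta(a,a')$. Every product of three elements is zero, so this is a nilpotent multiplication. We obtain $p^{r^2t}$ multiplications, of which $p^{r(r+1)t/2}$ are commutative, and $r^2t=\frac{4}{27}n^3+O(n^2)$. Each isomorphism class arises at most $|\mathrm{Aut}(G)|\leq p^{n^2}$ times.
\end{proof}

\section{Finite rings in general}
\label{sec:general}

We use the following classical facts (see~\cite[Chapters~1--3]{Herstein}). The Jacobson radical $J(R)$ of a finite ring $R$ is a nilpotent ideal, and $R/J(R)$ is a possibly empty direct sum of full matrix rings over finite fields.

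\begin{Lem}
\label{lem:supplement}
Let $R$ be a finite ring with $|R/J(R)|=p^m$. Then $R=S+J(R)$ for some subring $S$ that is generated as a ring by at most $2\sqrt{m}+4$ elements.
\end{Lem}
\begin{proof}
It suffices to find this many generators for $R/J(R)$ and lift them to $R$. Write $R/J(R)=M_1\oplus\cdots\oplus M_k$, where each $M_i$ is a full matrix ring over a finite field. Then $k\leq m$.

As in~\cite[Section~3]{BM}, the ring of $d\times d$ matrices over $\F_q$ is generated by $a=\zeta E_{11}$, where $\zeta$ generates $\F_q^*$, and the permutation matrix $b$ of a $d$-cycle. Indeed, the products $b^ia^hb^j$ with $h,i,j\geq1$ include all non-zero scalar multiples of all matrix units. Let $a_i$ and $b_i$ be these generators for $M_i$, and let $e_i$ be the identity of $M_i$.

Place $e_1,\ldots,e_k$ in distinct cells of a square array of side $\lceil\sqrt{m}\rceil$, and fill the other cells with zeros. Each $e_i$ is the product of the sum of its row and the sum of its column. Moreover $a_i=e_i\sum_ja_j$ and $b_i=e_i\sum_jb_j$. So the row sums, the column sums, $\sum_ja_j$ and $\sum_jb_j$ together generate $R/J(R)$.
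\end{proof}

\begin{Lem}
\label{lem:extension}
Let $G$ be an abelian group of order $p^n$, and let $J$ be a subgroup of index $p^m$. A given multiplication on $J$ extends in at most $p^{(6\sqrt{m}+12)n^2}$ ways to a multiplication on $G$ whose radical is $J$.
\end{Lem}
\begin{proof}
Given such an extension, take $S$ as in Lemma~\ref{lem:supplement}, and list $\lfloor2\sqrt{m}+4\rfloor$ generators for it, padding the list with zeros if necessary. For each generator $z$, record the triple $(z,\lambda_z,\rho_z)$. There are at most $p^{3n^2}$ possibilities for each triple.

By composing the recorded maps, we determine every word $w$ in the generators, together with $\lambda_w$ and $\rho_w$. These words generate $S$ additively. So we know $S$, and we know every product that has a factor in $S$. Products of two elements of $J$ are given, and $G=S+J$, so the multiplication is determined.
\end{proof}

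\begin{Thm}
\label{thm:general}
Up to isomorphism, there are $p^{\frac{4}{27}n^3+O(n^{5/2})}$ rings of order~$p^n$.
\end{Thm}
\begin{proof}
Lemma~\ref{lem:lower} gives the lower bound. For the upper bound, there are $p^{O(n^2)}$ choices for the additive group $G$ and the subgroup $J$ that is to be the radical. By Theorem~\ref{thm:nilpotent}, there are at most $p^{\frac{4}{27}n^3+O(n^{5/2})}$ nilpotent multiplications on $J$. By Lemma~\ref{lem:extension}, each has at most $p^{O(n^{5/2})}$ extensions to $G$ with radical $J$.
\end{proof}

The same estimate holds for nilpotent rings, since the rings in Lemma~\ref{lem:lower} are nilpotent. It also holds for rings with identity, and hence for non-nilpotent rings. To see this, take a nilpotent $\F_p$-algebra $N$ of order $p^{n-1}$ from Lemma~\ref{lem:lower} and adjoin an identity. The resulting algebra $\F_p1\oplus N$ has order $p^n$ and radical $N$, so non-isomorphic algebras $N$ give non-isomorphic rings.

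\section{Finite commutative rings}
\label{sec:commutative}

No new lemma is needed in the commutative case.

\begin{Thm}
\label{thm:commutative}
Up to isomorphism, there are $p^{\frac{2}{27}n^3+O(n^{5/2})}$ commutative rings of order $p^n$.
\end{Thm}
\begin{proof}
Lemma~\ref{lem:lower} gives the lower bound. If the ring $R$ in the proof of Theorem~\ref{thm:nilpotent} is commutative, then $XR=RX$ and we may take $v_i=u_i$ for all $i$. In item~(d) we then need only the products $u_iu_j$ with $i\leq j$. By~\eqref{eq:amgm}, the exponent contributed by this item is at most
\[
\tfrac12r(r+1)(t+\sqrt{n})\leq\tfrac{2}{27}n^3+O(n^{5/2}).
\]
So an abelian group of order at most $p^n$ has at most $p^{\frac{2}{27}n^3+O(n^{5/2})}$ commutative nilpotent multiplications. The radical of a commutative ring is commutative, so we may finish as in the proof of Theorem~\ref{thm:general}.
\end{proof}

The remarks after Theorem~\ref{thm:general} apply here too. Thus the estimate of Theorem~\ref{thm:commutative} remains true if we count only the commutative rings that are nilpotent, or are non-nilpotent, or have an identity.

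\appendix
\section*{Appendix: A smaller error term}
\setcounter{Thm}{0}
\renewcommand{\theThm}{A.\arabic{Thm}}

The proofs of the main theorems are now complete. Here we show that the error term drops to $O(n^2)$ if the maps $\lambda_x$ and $\rho_x$ are recorded one at a time, so that each constrains the later ones. Chains of subspaces built from initial segments of a generating set are also used to save on products in~\cite{Sims},~\cite{Poonen} and~\cite[Section~4]{BM}. The following lemma takes the place of~\eqref{eq:amgm}.

\begin{Lem}
\label{lem:path}
Let $0\leq r\leq n$. Consider a path in $\{0,1,\ldots,r\}^2$ that starts at $(0,0)$ and increases one coordinate by $1$ at each step. Label its steps by a non-decreasing sequence of numbers in $[0,n-r]$. Give a step with label $\tau$ the weight $(n-c-\tau)\tau$, where $c$ is the value of the coordinate that it leaves unchanged. Then the total weight is at most $\frac{4}{27}n^3$.
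\end{Lem}
\begin{proof}
We claim that for each point $(i,j)$ of the path there is $\sigma\in[0,n-r]$, at least as large as the label of every earlier step, such that the later steps have total weight at most $(n-i-\sigma)(n-j-\sigma)\sigma$. The lemma then follows from~\eqref{eq:amgm} on taking $(i,j)=(0,0)$.

We use backward induction. At the last point, take $\sigma=n-r$. At any other point $(i,j)$, we may suppose by symmetry that the next step goes to $(i+1,j)$. Let $\tau$ be its label, and let $\sigma'\geq\tau$ be the number found for $(i+1,j)$. The function $h(z)=(n-j-z)z$ is non-negative on $[0,n-r]$. Choose $\sigma\in\{\tau,\sigma'\}$ to maximise $h(\sigma)$. Since $0\leq n-i-1-\sigma'\leq n-i-1-\sigma$, the steps from $(i,j)$ onwards have total weight at most
\[
h(\tau)+(n-i-1-\sigma')h(\sigma')\leq(n-i-\sigma)h(\sigma).\qedhere
\]
\end{proof}

\begin{Thm}
\label{thm:sharper}
Theorems~\ref{thm:nilpotent}, \ref{thm:general} and~\ref{thm:commutative} hold with $O(n^2)$ in place of $O(n^{5/2})$.
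\end{Thm}
\begin{proof}
Let $R$ be a nilpotent ring with additive group $G$ of order $p^n$, and let $|R/R^2|=p^r$. Choose $x_1,\ldots,x_r$ so that, with $X_i=\{x_1,\ldots,x_i\}$, the subgroups $R^2+\langle X_i\rangle$ for $0\leq i\leq r$ increase strictly from $R^2$ to $R$. The subring $S$ generated by $X_r$ satisfies $R^i\subseteq S+R^{i+1}$ for all $i\geq1$, so $S=R$. As in the proof of Lemma~\ref{lem:extension}, the multiplication is therefore determined by the elements $x_i$ together with either all the maps $\lambda_{x_i}$ or all the maps $\rho_{x_i}$.

Put $A_i=X_iR$ and $B_i=RX_i$, and write $|A_i|=p^{a_i}$ and $|B_i|=p^{b_i}$. These subgroups lie in $R^2$, so $a_i,b_i\leq n-r$. Each of the chains $(A_i)$ and $(B_i)$ refines to a composition series of $G$, and such a series is specified by $n$ elements. So there are $p^{O(n^2)}$ choices for $r$, the elements $x_i$ and the two chains. We fix these choices.

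We claim that once $\rho_{x_1},\ldots,\rho_{x_j}$ are known, the number of possibilities for $\lambda_{x_{i+1}}$ is at most
\begin{equation}
\label{eq:step}
p^{(n-j-b_j)a_{i+1}}.
\end{equation}
Indeed, $B_j+\langle X_j\rangle$ has order at least $p^{b_j+j}$, because $B_j\subseteq R^2$. So we can choose a set $V$, depending only on the fixed data, with $|V|\leq n-j-b_j$ and $G=\langle V\cup X_j\rangle+B_j$. The map $\lambda_{x_{i+1}}$ commutes with $\rho_{x_1},\ldots,\rho_{x_j}$, so by Lemma~\ref{lem:determined}(i) it is determined by its values on $V\cup X_j$. For $k\leq j$, its value at $x_k$ is the known element $\rho_{x_k}(x_{i+1})$. Its values on $V$ lie in $A_{i+1}$. This proves the claim, and the same holds with left and right interchanged.

We now choose the maps in an order that depends only on the fixed data. Say that we are at $(i,j)$ when $\lambda_{x_1},\ldots,\lambda_{x_i}$ and $\rho_{x_1},\ldots,\rho_{x_j}$ have been chosen. Start at $(0,0)$, and stop when $i=r$ or $j=r$. At $(i,j)$, choose $\lambda_{x_{i+1}}$ if $a_i\leq b_j$, and choose $\rho_{x_{j+1}}$ otherwise. Label this step by $\tau=\min(a_i,b_j)$, so that the labels are non-decreasing. In the first case, the exponent in~\eqref{eq:step} satisfies
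\[
(n-j-b_j)a_{i+1}\leq(n-j-\tau)\tau+n(a_{i+1}-a_i),
\]
and the second case is symmetric. Summed over all steps, the first terms on the right contribute at most $\frac{4}{27}n^3$ by Lemma~\ref{lem:path}, and the second terms contribute at most $2n^2$. So $G$ has at most $p^{\frac{4}{27}n^3+O(n^2)}$ nilpotent multiplications.

If $R$ is commutative, then $\lambda_{x_i}=\rho_{x_i}$ and $a_i=b_i$. Choose $\lambda_{x_1},\ldots,\lambda_{x_r}$ in order, using~\eqref{eq:step} with $j=i$. The exponents have sum at most $T+n^2$, where $T=\sum_{i=0}^{r-1}(n-i-a_i)a_i$. Apply Lemma~\ref{lem:path} to the path made up of the steps $(i,i)\to(i+1,i)\to(i+1,i+1)$ for $0\leq i<r$, with both steps labelled $a_i$. This gives $2T-\sum_{i=0}^{r-1}a_i\leq\frac{4}{27}n^3$. So $G$ has at most $p^{\frac{2}{27}n^3+O(n^2)}$ commutative nilpotent multiplications.

Finally, let $\kappa=\frac{4}{27}$ for general rings and $\kappa=\frac{2}{27}$ for commutative rings. Argue as in the proof of Theorem~\ref{thm:general}, keeping track of the index $p^m$ of the radical. Since $(n-m)^3\leq n^3-mn^2$, the number of rings with a given value of $m$ is at most $p$ to the power
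\[
\kappa(n-m)^3+6\sqrt{m}\,n^2+O(n^2)\leq\kappa n^3+(6\sqrt{m}-\kappa m)n^2+O(n^2).
\]
As $6\sqrt{m}-\kappa m\leq9/\kappa$ for all $m$, summing over $0\leq m\leq n$ gives the upper bounds. Lemma~\ref{lem:lower} gives the lower bounds.
\end{proof}

\end{document}
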